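\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\usepackage[a4paper, left=2.6cm, right=2.6cm, top=2.5cm, bottom=2.5cm]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\dbar}{\bar{d}}
\newcommand{\seqx}{\underline{x}}
\newcommand{\seqy}{\underline{y}}
\newcommand{\seqv}{\underline{v}}
\newcommand{\seqz}{\underline{z}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\Emp}{\mathcal{E}}
\newcommand{\Kan}{\mathcal{D}}
\newcommand{\SP}{\mathcal{P}}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
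\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\makeatletter
\def\keywords{\xdef\@thefnmark{}\@footnotetext}
\makeatother

\title{Average shadowing does not imply vague specification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct minimal and proximal shift spaces that have the average shadowing property but not the asymptotic average shadowing property, that is, not the vague specification property. This answers a question of Kulczycki, Kwietniak and Oprocha [\emph{Fund. Math.} \textbf{224} (2014), 241--278], and shows that Besicovitch completeness cannot be removed from the characterization of vague specification by Can and Trilles. We also prove that the difference is confined to a null set: a system has the partial shadowing property if and only if it embeds in a system with the vague specification property and no additional invariant measures. Partial shadowing turns out to be strictly weaker than average shadowing. Consequently, neither average shadowing nor its asymptotic version passes to the measure center, which settles a second question of the same authors. Finally, partial shadowing alone implies that ergodic measures are entropy-dense and that every invariant measure has a generic point.
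\end{abstract}

\section{Introduction}

\keywords{\emph{Mathematics Subject Classification 2020.} Primary 37B65; Secondary 37B05, 37B10, 37A35.}
\keywords{\emph{Key words.} average shadowing, vague specification, partial shadowing, measure center, minimal system, entropy-density.}

Bowen's specification property \cite{Bowen} allows one to join orbit segments into a single orbit. In ergodic theory it is often enough to do so up to an error that is small on average, and several tracing properties have grown out of this observation. Kamae \cite{Kamae} defined the vague specification property in 1976, Blank \cite{Blank} the average shadowing property in 1988, and Gu \cite{Gu} the asymptotic average shadowing property in 2007. A recent addition is Yaari's partial shadowing property \cite{Yaari}, which concerns finite pseudo-orbits only.

Can and Trilles \cite{CT} proved that the properties of Kamae and Gu coincide. Gu's property implies Blank's, by Kulczycki, Kwietniak and Oprocha \cite{KKO} for surjective maps and by Wu, Oprocha and Chen \cite{WOC} in general. Question 10.3 in \cite{KKO} asks about the converse. The closest result is again in \cite{CT}: a surjective system has the vague specification property if and only if it has the average shadowing property and is complete for the dynamical Besicovitch pseudometric. It was suggested there that completeness might be automatic. Can and Kulczycki \cite{CK} have since found a compact system that is not Besicovitch complete, and asked whether such a system can have the partial shadowing property.

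Our main result is that the converse fails, even under strong additional assumptions.

\begin{mainthm}\label{thmA}
There is a minimal, topologically mixing shift space over $\{0,1\}$ that has the average shadowing property and does not have the vague specification property. There is also a surjective proximal shift space with the former property and without the latter.
\end{mainthm}

It is then natural to ask how much of vague specification is left under the weaker tracing properties. Call a subsystem \emph{full} if it has measure one for every invariant measure of the ambient system. The next theorem identifies the full subsystems of systems with the vague specification property. It needs neither surjectivity nor completeness.

\begin{mainthm}\label{thmB}
For a topological dynamical system $(X,T)$ the following are equivalent:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $(X,T)$ has the partial shadowing property;
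\item every vague pseudo-orbit $\{x_i\}_{i=0}^\infty$ satisfies
$\displaystyle\lim_{n\to\infty}\min_{z\in X}\frac1n\sum_{i<n}\rho(T^iz,x_i)=0$;
\item $(X,T)$ is conjugate to a full subsystem of a system with the vague specification property.
\end{enumerate}
If $X$ is a shift space, the ambient system in \textup{(3)} can be chosen to be a shift space over the same alphabet that contains $X$.
\end{mainthm}

Average shadowing implies condition (2), so we have
\[
\begin{array}{c}\text{vague specification}\\ (=\text{asymptotic average shadowing})\end{array}
\ \Longrightarrow\ \text{average shadowing}\ \Longrightarrow\ \text{partial shadowing}.
\]
The first arrow cannot be reversed, by Theorem \ref{thmA}. Neither can the second.

\begin{mainthm}\label{thmC}
There is a minimal, topologically mixing shift space with the partial shadowing property and without the average shadowing property. It is the measure center of a shift space with the vague specification property.
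\end{mainthm}

Question 10.1 in \cite{KKO} asks whether almost specification, average shadowing and asymptotic average shadowing pass to the measure center. For almost specification the answer is positive \cite{WOC}. Theorem \ref{thmC} gives a negative answer in both remaining cases.

Although the three properties are different, the main consequences for invariant measures already follow from the weakest one. Under vague specification, every invariant measure is known to have a generic point \cite{Kamae,DTY,KLO}. For surjective systems with this property, Bulda\u{g}, Jacelon and Kwietniak \cite{BJK} showed that ergodic measures are dense, and their proof only needs average shadowing \cite{CK}. Entropy-density holds for surjective shift spaces with average shadowing, by the work of Konieczny, Kupsa and Kwietniak \cite{KKK}, and \cite{CT} raises the possibility that vague specification implies it in general. The next theorem confirms this and extends these statements.

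\begin{mainthm}\label{thmD}
If a topological dynamical system has the partial shadowing property, then its ergodic measures are entropy-dense, and every invariant measure has a generic point in the measure center.
\end{mainthm}

Let us describe the mechanism behind Theorem \ref{thmA}. We choose words $W_1,W_2,\ldots$ of rapidly growing lengths and impose the following rule: if rough copies of $W_k,\ldots,W_{n-1}$ all start at the same position, then the word starting there must differ from $W_n$ in a proportion greater than $1/(20k)$ of its letters. A sequence whose prefixes approach the words $W_n$ cannot then be traced with error zero. It can be traced with error of order $1/K$, by giving up the single scale $K$ and making errors of that order at all later scales. Since approximate copies of $W_n$ are far apart, the same can be done for every pseudo-orbit. The ambient scheme, a decreasing sequence of shift spaces at summable $\dbar$-distances, comes from \cite{KKK,CKKK}. Forcing minimality within this scheme by inserting a word that contains all short words is an idea from \cite{CKKK}, where the minimal construction is credited to Oprocha.

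Section \ref{sec_prelim} fixes notation and recalls the definitions. In Section \ref{sec_block} we reduce the tracing properties to sequences made of orbit segments of equal length. Theorem \ref{thmB} is proved in Section \ref{sec_full} and Theorem \ref{thmD} in Section \ref{sec_measures}. Section \ref{sec_examples} contains the construction and the proofs of Theorems \ref{thmA} and \ref{thmC}. In Section \ref{sec_appl} we return to the questions mentioned above.

\section{Preliminaries}\label{sec_prelim}

We follow the notation of \cite{CT}. Intervals are intervals of integers, and $\N_0=\N\cup\{0\}$. A \textbf{topological dynamical system} $(X,T)$ consists of a nonempty compact metric space $(X,\rho)$ of diameter at most $1$ and a continuous map $T\colon X\to X$. The space $X^\infty$ of sequences $\seqx=\{x_i\}_{i=0}^\infty$ carries the shift $S$ and the metric $\rho^\infty(\seqx,\seqy)=\sum_i2^{-i-1}\rho(x_i,y_i)$. The orbit of $z$ is $\seqz_T=\{T^iz\}_{i=0}^\infty$, and $\Gamma_T\subset X^\infty$ is the set of all orbits. We put
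\[
\rho_n(\seqx,\seqy)=\frac1n\sum_{i<n}\rho(x_i,y_i),\qquad
\rho_B=\limsup_{n\to\infty}\rho_n,\qquad
\Delta_n(\seqx)=\frac1n\sum_{i<n}\rho(Tx_i,x_{i+1}).
\]
The system is \textbf{Besicovitch complete} if the pseudometric $\rho_B$ is complete on $\Gamma_T$.

\begin{defi}
A sequence $\seqx$ is a \textbf{$\de$-average pseudo-orbit} if, for some $N$, we have $\Delta_n(S^k\seqx)<\de$ for all $n\ge N$ and $k\ge0$. The system has the \textbf{average shadowing property} if for each $\vep>0$ there is $\de>0$ such that each $\de$-average pseudo-orbit $\seqx$ satisfies $\rho_B(\seqz_T,\seqx)<\vep$ for some $z\in X$.
\end{defi}

\begin{defi}
A sequence $\seqx$ is an \textbf{asymptotic average pseudo-orbit} if $\Delta_n(\seqx)\to0$. The system has the \textbf{asymptotic average shadowing property} if each such sequence satisfies $\rho_B(\seqz_T,\seqx)=0$ for some $z\in X$.
\end{defi}

\begin{defi}
A sequence $\seqx$ is a \textbf{vague pseudo-orbit} if $\{n:S^n\seqx\in\mathcal U\}$ has density one for each neighborhood $\mathcal U$ of $\Gamma_T$. The system has the \textbf{vague specification property} if for each such sequence there is $z\in X$ such that $\{n:\rho(T^nz,x_n)<\vep\}$ has density one for all $\vep>0$.
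\end{defi}

\begin{theorem}[\cite{CT}]\label{thm_CT}
Vague pseudo-orbits and asymptotic average pseudo-orbits are the same sequences, and the vague specification property is equivalent to the asymptotic average shadowing property. For surjective systems, both are equivalent to the average shadowing property together with Besicovitch completeness.
\end{theorem}

We use the first sentence of Theorem \ref{thm_CT} without further comment.

\begin{defi}[\cite{Yaari}; see also \cite{CK}]
A sequence $x_0,\ldots,x_r$ with $r\ge1$ is a \textbf{$\de$-partial pseudo-orbit} if $\rho(Tx_i,x_{i+1})<\de$ for more than $(1-\de)r$ indices $i<r$. It is \textbf{$\vep$-partially traced} by $z$ if $\rho(T^iz,x_i)<\vep$ for more than $(1-\vep)(r+1)$ indices $i\le r$. The system has the \textbf{partial shadowing property} if for each $\vep>0$ there is $\de>0$ such that each $\de$-partial pseudo-orbit is $\vep$-partially traced by some point.
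\end{defi}

All measures are Borel probability measures. We metrize the weak$^*$ topology by
\[
\Kan(\mu,\nu)=\sup\Big\{\int f\,d\mu-\int f\,d\nu: f\text{ is $1$-Lipschitz}\Big\},
\]
which is at most $1$ and convex in each variable. Let $\Emp_n(\seqx)$ be the average of the Dirac measures at $x_0,\ldots,x_{n-1}$, and let $\Emp_n(z)=\Emp_n(\seqz_T)$. Then $\Kan(\Emp_n(\seqx),\Emp_n(\seqy))\le\rho_n(\seqx,\seqy)$. A point $z$ is \textbf{generic} for $\mu$ if $\Emp_n(z)\to\mu$. Ergodic measures are \textbf{entropy-dense} if for each invariant $\mu$ and each real $h<h(\mu)$, every neighborhood of $\mu$ contains an ergodic measure of entropy greater than $h$. For standard facts about entropy we refer to \cite{Walters}.

The \textbf{measure center} is the closure of the union of the supports of all invariant measures. A subsystem is \textbf{full} if it contains the measure center or, equivalently, carries every invariant measure.

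\section{Block pseudo-orbits in topological dynamical systems}\label{sec_block}

The reductions in this section are elementary; related ones appear in \cite{KKO,WOC}. We first restate partial shadowing in terms of averages.

\begin{lemma}\label{lem_partial}
A system has the partial shadowing property if and only if for each $\vep>0$ there is $\de>0$ such that, for all $\seqx\in X^\infty$ and $n\in\N$, the inequality $\Delta_n(\seqx)<\de$ implies $\min_z\rho_n(\seqz_T,\seqx)<\vep$.
\end{lemma}

\begin{proof}
If $\Delta_n(\seqx)<\de^2$, then $x_0,\ldots,x_n$ is a $\de$-partial pseudo-orbit by Markov's inequality. A point $z$ that $\vep$-partially traces it satisfies $\rho_n(\seqz_T,\seqx)\le2\rho_{n+1}(\seqz_T,\seqx)<4\vep$. Conversely, continue a $\de$-partial pseudo-orbit $x_0,\ldots,x_r$ by the orbit of $x_r$. The resulting sequence satisfies $\Delta_{r+1}(\seqx)<2\de$, and any $z$ with $\rho_{r+1}(\seqz_T,\seqx)<\vep^2$ $\vep$-partially traces $x_0,\ldots,x_r$.
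\end{proof}

\begin{defi}
An index $i$ is a \textbf{jump} of $\seqx$ if $x_{i+1}\neq Tx_i$. We call $\seqx$ an \textbf{$M$-block pseudo-orbit} if $M$ divides $i+1$ for every jump $i$. For any $\seqx\in X^\infty$, let $\seqx^{[M]}$ be the $M$-block pseudo-orbit that agrees with $\seqx$ at the multiples of $M$.
\end{defi}

\begin{lemma}\label{lem_block}
For all $M\in\N$ and $\vep>0$ there is $C>0$ such that $\rho_n(\seqx,\seqx^{[M]})\le\vep+C\Delta_n(\seqx)$ for all $\seqx$ and $n$.
\end{lemma}

\begin{proof}
By uniform continuity there is $\gamma>0$ such that $\rho(T^iy_0,y_i)<\vep$ whenever $i<M$ and $\rho(Ty_l,y_{l+1})<\gamma$ for all $l<i$. Hence an index at which $\seqx$ and $\seqx^{[M]}$ are at distance at least $\vep$ is preceded, within its block, by an index $l$ with $\rho(Tx_l,x_{l+1})\ge\gamma$. There are at most $n\Delta_n(\seqx)/\gamma$ such $l<n$, so $C=M/\gamma$ works.
\end{proof}

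\begin{prop}\label{prop_block}
Let $(X,T)$ be a topological dynamical system.
\begin{enumerate}[label=\textup{(\alph*)}]
\item It has the average shadowing property if and only if, for each $\vep>0$ and all sufficiently large $M$, every $M$-block pseudo-orbit $\seqx$ satisfies $\inf_z\rho_B(\seqz_T,\seqx)<\vep$.
\item It has the partial shadowing property if and only if, for each $\vep>0$ and all sufficiently large $M$, every $M$-block pseudo-orbit $\seqx$ satisfies $\min_z\rho_n(\seqz_T,\seqx)<\vep$ for all $n$. It suffices to check this for $n$ divisible by $M$.
\end{enumerate}
\end{prop}

\begin{proof}
An $M$-block pseudo-orbit is a $(3/M)$-average pseudo-orbit and has $\Delta_n\le1/M$ for all $n$. Together with Lemma \ref{lem_partial}, this gives necessity in both parts.

For sufficiency, choose $M$ for $\vep/3$, then $C$ from Lemma \ref{lem_block} for $M$ and $\vep/3$, and put $\de=\vep/(3C)$. Whenever $\Delta_n(\seqx)<\de$ we have $\rho_n(\seqx,\seqx^{[M]})\le2\vep/3$, so it is enough to trace $\seqx^{[M]}$.

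For the last claim, if $n\le M$ take $z=x_0$. If $n>M$, the next multiple $n'$ of $M$ satisfies $\rho_n\le2\rho_{n'}$.
\end{proof}

By Lemma \ref{lem_block}, a vague pseudo-orbit satisfies $\rho_B(\seqx,\seqx^{[M]})=0$ for every $M$. We thus recover one direction of a characterization from \cite{WOC}.

\begin{corollary}\label{cor_inf}
If $(X,T)$ has the average shadowing property, then $\inf_z\rho_B(\seqz_T,\seqx)=0$ for every vague pseudo-orbit $\seqx$. In particular, condition \textup{(2)} of Theorem \ref{thmB} holds.
\end{corollary}

\section{Tracing properties of full subsystems}\label{sec_full}

The proof of Theorem \ref{thmB} has two parts. The first adapts the concatenation argument by which average shadowing is derived from its asymptotic version in \cite{KKO,WOC}.

\begin{lemma}\label{lem_descend}
If $(Y,T)$ satisfies condition \textup{(2)} of Theorem \ref{thmB}, then every full subsystem $X\subset Y$ has the partial shadowing property.
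\end{lemma}

\begin{proof}
Suppose not. By Proposition \ref{prop_block}(b) there are $\vep>0$, integers $M_j\to\infty$, multiples $\ell_j$ of $M_j$ and $M_j$-block pseudo-orbits $\seqx^{(j)}$ in $X$ such that the continuous function $\varphi_j(z)=\rho_{\ell_j}(\seqz_T,\seqx^{(j)})$, defined on $Y$, is at least $\vep$ on $X$.

A $T^{\ell_j}$-invariant measure $\nu$ on $Y$ is carried by $X$, because the $T$-invariant measure $\ell_j^{-1}\sum_{i<\ell_j}T^i_*\nu$ is. Thus $\int\varphi_j\,d\nu\ge\vep$. It follows that for all large $r$,
\begin{equation}\label{eq_uniform}
\frac1r\sum_{s<r}\varphi_j(T^{s\ell_j}z)\ge\frac\vep2\qquad\text{for every }z\in Y.
\end{equation}
Indeed, otherwise a limit of empirical measures for $T^{\ell_j}$ would give $\varphi_j$ an integral of at most $\vep/2$.

Choose $r=r_j$ satisfying \eqref{eq_uniform} and $r_j\ell_j\ge\sum_{i<j}r_i\ell_i$. Let $\seqy$ consist of $r_1$ copies of the first $\ell_1$ terms of $\seqx^{(1)}$, followed by $r_2$ copies of the first $\ell_2$ terms of $\seqx^{(2)}$, and so on. It is a concatenation of orbit segments whose lengths tend to infinity, hence a vague pseudo-orbit. For $n=\sum_{i\le j}r_i\ell_i$, however, \eqref{eq_uniform} gives $\rho_n(\seqz_T,\seqy)\ge\vep/4$ for every $z\in Y$. This contradicts (2).
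\end{proof}

For the second part we enlarge the system by allowing a few jumps. Let
\[
\widehat X=\{\xi\in X^\infty:\text{ for all $n\ge1$, each interval of length $n$ contains at most $1+\log_2n$ jumps of $\xi$}\}.
\]
Having a jump at a given index is an open condition, so $\widehat X$ is closed. It is $S$-invariant and contains $\Gamma_T$, and $(\Gamma_T,S)$ is conjugate to $(X,T)$.

\begin{lemma}\label{lem_hat}
The subsystem $\Gamma_T$ is full in $(\widehat X,S)$. If $(X,T)$ satisfies condition \textup{(2)} of Theorem \ref{thmB}, then $(\widehat X,S)$ has the vague specification property.
\end{lemma}

\begin{proof}
Let $\nu$ be an invariant measure on $\widehat X$, and let $J$ be the set of sequences with a jump at $0$. Then $n\nu(J)\le1+\log_2n$ for all $n$. Hence $\nu(J)=0$ and $\nu(\Gamma_T)=1$.

Now let $\{\xi^{(i)}\}_{i=0}^\infty$ be a vague pseudo-orbit in $\widehat X$, and put $x_i=\xi^{(i)}_0$. For each $k$, the triangle inequality gives
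\[
\rho(\xi^{(i)}_k,x_{i+k})\le2^k\sum_{l<k}\rho^\infty\big(S\xi^{(i+l)},\xi^{(i+l+1)}\big).
\]
The averages over $i$ of the right side tend to zero. Summing over $k$ with weights $2^{-k-1}$, and using dominated convergence, we get
\begin{equation}\label{eq_diag}
\frac1n\sum_{i<n}\rho^\infty(\xi^{(i)},S^i\seqx)\to0.
\end{equation}
The function $\Delta_m$ is uniformly continuous on $X^\infty$ and at most $(1+\log_2m)/m$ on $\widehat X$. Also, $\frac1n\sum_{i<n}\Delta_m(S^i\seqx)$ differs from $\Delta_n(\seqx)$ by at most $m/n$. So \eqref{eq_diag} implies $\limsup_n\Delta_n(\seqx)\le(1+\log_2m)/m$ for every $m$, and $\seqx$ is a vague pseudo-orbit in $X$.

By (2) there are $z_j\in X$ such that $\vep_j=2^{-j-1}\sum_{i<2^{j+1}}\rho(T^iz_j,x_i)$ tends to zero. Put $y_0=z_0$ and $y_i=T^iz_j$ for $2^j\le i<2^{j+1}$. All jumps of $\seqy$ have the form $2^j-1$, and an interval containing $m$ such numbers has length at least $2^{m-1}$. Hence $\seqy\in\widehat X$. For $2^k\le n<2^{k+1}$,
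\[
\rho_n(\seqx,\seqy)\le2^{-k}\sum_{j\le k}2^{j+1}\vep_j,
\]
so $\rho_B(\seqx,\seqy)=0$. Therefore \eqref{eq_diag} remains true with $\seqy$ in place of $\seqx$, that is, the $S$-orbit of $\seqy$ traces $\{\xi^{(i)}\}$ with error zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Lemma \ref{lem_partial} gives (1)$\Rightarrow$(2), and Lemma \ref{lem_hat} gives (2)$\Rightarrow$(3). A system with the vague specification property satisfies (2), so Lemma \ref{lem_descend} gives (3)$\Rightarrow$(1).

If $X$ is a shift space, let $\pi(\xi)$ be the sequence of first letters of the points $\xi_0,\xi_1,\ldots$. Then $\pi(\widehat X)$ is a shift space and a factor of $\widehat X$, and $\pi(\Gamma_T)=X$. The vague specification property passes to factors (\cite{Kamae}; see \cite[Section 7]{CT}). Every invariant measure on $\pi(\widehat X)$ lifts to an invariant measure on $\widehat X$, and is therefore carried by $X$.
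\end{proof}

Combining this with Corollary \ref{cor_inf} and Lemma \ref{lem_descend}, we obtain the following.

\begin{corollary}\label{cor_center}
The average shadowing property implies the partial shadowing property, and the latter passes to the measure center.
\end{corollary}

\section{Invariant measures of systems with partial shadowing}\label{sec_measures}

Throughout this section $(X,T)$ has the partial shadowing property. The first proposition will show that our minimal examples are mixing.

\begin{prop}\label{prop_mixing}
If $X$ equals its measure center, then $(X,T)$ is topologically mixing.
\end{prop}

\begin{proof}
Let $U,V$ be open balls of radius $2r$, and let $U',V'$ be the concentric balls of radius $r$. By the ergodic theorem there are $x,y\in X$ and $\alpha>0$ such that, for all large $t$, the sets $A=\{i\in[0,t):T^ix\in U'\}$ and $B=\{i\in[0,t):T^iy\in V'\}$ have at least $\alpha t$ elements each. For some $s\in(-t,t)$, the set $I=\{i\in A:i+s\in B\}$ then has at least $\alpha^2t/2$ elements.

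Put $v_i=T^ix$ for $i<\max(t,t-s)$, and $v_i=T^{i-t+s}y$ otherwise. This sequence has at most one jump, and $v_i\in U'$, $v_{i+t}\in V'$ for $i\in I$. If $t$ is large, Lemma \ref{lem_partial} gives $z$ with $\rho_{2t}(\seqz_T,\seqv)<\alpha^2r/4$. Fewer than $\alpha^2t/2$ indices $i<2t$ satisfy $\rho(T^iz,v_i)\ge r$. So some $i\in I$ has $T^iz\in U$ and $T^{i+t}z\in V$.
\end{proof}

\begin{prop}\label{prop_entropy}
Ergodic measures are entropy-dense.
\end{prop}

\begin{proof}
Let $\mu$ be invariant and $h<h(\mu)$. Choose a finite Borel partition $\SP$ whose atoms have $\mu$-null boundaries and such that $h(\mu,\SP)>h$. Let
\[
\psi(q)=-q\log q-(1-q)\log(1-q)+q\log|\SP|,
\]
and fix $\gamma\in(0,1/2)$ with $h(\mu,\SP)-\psi(\gamma)>h$. Choose $r>0$ so that the set of points at distance less than $r$ from an atom other than their own has $\mu$-measure less than $\gamma/2$. Let $0<\vep<r\gamma/2$ be arbitrary, and take $M$ from Proposition \ref{prop_block}(b).

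On $X^\infty\times X$ consider the map $S\times T^M$ and the continuous function
\[
F(\underline u,z)=\frac1M\sum_{i<M}\rho(T^iu_0,T^iz).
\]
By the choice of $M$, for all $m$ and $\underline u$ there is $z=z_m(\underline u)$ such that the average of $F$ over the first $m$ iterates of $(\underline u,z)$ is less than $\vep$. Taking the first suitable point of a fixed dense sequence makes $z_m$ Borel.

Push the product measure $\mu^{\N_0}$ forward by $\underline u\mapsto(\underline u,z_m(\underline u))$, average over $m$ iterates, and pass to a limit along a subsequence. This gives an invariant measure $\lambda$ with first marginal $\mu^{\N_0}$ and $\int F\,d\lambda\le\vep$. Since $\mu^{\N_0}$ is ergodic, some ergodic component of $\lambda$ has the same two properties, so we may assume that $\lambda$ is ergodic.

The second marginal $\nu_0$ is ergodic for $T^M$. Hence $\nu=\frac1M\sum_{i<M}T^i_*\nu_0$ is ergodic for $T$, and $Mh(\nu)$ equals the entropy of $T^M$ with respect to $\nu_0$. Moreover, $\Kan(\mu,\nu)\le\int F\,d\lambda\le\vep$.

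Let $\mathcal A$ and $\mathcal B$ be the partitions of $X^\infty\times X$ according to the atom of $\bigvee_{i<M}T^{-i}\SP$ that contains $u_0$ and $z$, respectively. The iterates of $\mathcal A$ are independent, so $h(\lambda,\mathcal A)=H_\lambda(\mathcal A)\ge Mh(\mu,\SP)$. Let $q_i$ be the probability that $T^iu_0$ and $T^iz$ lie in different atoms of $\SP$. Then $\frac1M\sum_{i<M}q_i\le\gamma/2+\vep/r<\gamma$. By Fano's inequality and the concavity of $\psi$,
\[
H_\lambda(\mathcal A\mid\mathcal B)\le\sum_{i<M}\psi(q_i)\le M\psi(\gamma).
\]
Therefore $Mh(\nu)\ge h(\lambda,\mathcal B)\ge h(\lambda,\mathcal A)-H_\lambda(\mathcal A\mid\mathcal B)>Mh$.
\end{proof}

Generic points are usually obtained by tracing one infinite pseudo-orbit, which partial shadowing does not allow. We use the maximal ergodic inequality instead. Fix an invariant measure $\mu$. For a sequence $b\colon\N\to(0,\infty)$ let
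\[
G(b)=\{x\in X:\Kan(\Emp_n(x),\mu)\le b(n)\text{ for all }n\}.
\]
Call $b$ \textbf{admissible} if it is eventually constant and $G(b)$ has positive measure for some invariant measure.

\begin{lemma}\label{lem_admissible}
If $b$ is admissible with eventual value $\beta$, and $\kappa>0$, then there is an admissible $b'\le b+\kappa$ with eventual value $3\beta/4$.
\end{lemma}

\begin{proof}
We may assume $\kappa<\beta/16$. By the ergodic theorem some $x\in G(b)$ visits $G(b)$ with a positive density $\alpha$. By Proposition \ref{prop_entropy} some point $y$ is generic for a measure at distance less than $\beta/4$ from $\mu$. There is a constant $C$ such that, for all $t\in\N$ and $x'\in G(b)$,
\[
t\,\Kan(\Emp_t(x'),\mu)\le t\beta+C,\qquad t\,\Kan(\Emp_t(y),\mu)\le t\beta/4+C.
\]

For even $M$, let $\seqv$ be the $2M$-periodic sequence that alternates the first $M$ points of the orbit of $x$ with the first $M$ points of the orbit of $y$. Call $p\in[0,M/2)$ good if $T^px\in G(b)$. Take $M$ so large that there are at least $\alpha M/4$ good indices, $b(n)=\beta$ for $n>M/2$, $5C/M<\kappa/2$, and Proposition \ref{prop_block}(b) applies with $\vep=\alpha\kappa/20$.

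Let $p$ be good. For $n\le M/2$ we have $\Kan(\Emp_n(S^p\seqv),\mu)\le b(n)$. For $n>M/2$, the terms $v_p,\ldots,v_{p+n-1}$ form at most $n/M+2\le5n/M$ initial orbit segments of $T^px$, $x$ and $y$. Those of $y$ occupy a proportion $\theta\ge\max(0,\frac12-\frac Mn)$ of the time. By convexity,
\[
\Kan(\Emp_n(S^p\seqv),\mu)\le\beta-\tfrac34\beta\theta+\kappa/2.
\]
Thus this distance is at most $b(n)+\kappa/2$ for all $n$, and at most $11\beta/16+\kappa/2$ for $n\ge12M$.

Consider the map $(z,p)\mapsto(Tz,p+1)$ on $X\times\Z/2M\Z$ and the function $f(z,p)=\rho(z,v_p)$. Trace longer and longer initial parts of $\seqv$, and take a limit of the corresponding empirical measures. We get an invariant measure $\lambda$ with $\int f\,d\lambda\le\vep$. Its second marginal is uniform, so $p$ is good with probability at least $\alpha/8$. By the maximal ergodic inequality,
\[
\lambda\Big\{(z,p):\sup_n\rho_n(\seqz_T,S^p\seqv)>\kappa/2\Big\}\le\frac{2\vep}\kappa=\frac\alpha{10}.
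\]
Hence, with positive probability, $p$ is good and this supremum is at most $\kappa/2$. For such pairs $z\in G(b')$, where $b'(n)=b(n)+\kappa$ for $n<12M$ and $b'(n)=3\beta/4$ otherwise. The first marginal of $\lambda$ is $T$-invariant, so $b'$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
Entropy-density is Proposition \ref{prop_entropy}. For the second claim, Corollary \ref{cor_center} lets us replace $X$ by its measure center. The constant sequence $b_0=1$ is admissible. Lemma \ref{lem_admissible} gives admissible sequences $b_j$ with eventual values $(3/4)^j$ and $b_{j+1}\le b_j+2^{-j}$. Pick $z_j\in G(b_j)$, and let $z$ be a limit point of $\{z_j\}$. Then $\Kan(\Emp_n(z),\mu)\le b_j(n)+2^{1-j}$ for all $n$ and $j$. Letting first $n$ and then $j$ tend to infinity shows that $z$ is generic for $\mu$.
\end{proof}

\section{Examples of shift spaces without the vague specification property}\label{sec_examples}

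\subsection{Conventions}

We carry out the construction in $\{0,1\}^\Z$ and pass to one-sided sequences at the end. The shift is denoted by $\si$, the language of a shift space $Y$ by $\lang(Y)$, and the set of its words of length $n$ by $\lang_n(Y)$. For words of equal length, $d_H(u,v)$ is the proportion of places where they differ. The \textbf{weight} of a word is its proportion of $1$'s, so $d_H(u,v)$ is at least the difference of the weights. For one-sided or two-sided sequences,
\[
\dbar(x,y)=\limsup_{n\to\infty}d_H(x_{[0,n)},y_{[0,n)}).
\]
For invariant measures, $\dbar(\mu,\nu)$ is Ornstein's distance, the minimum of $\lambda\{x_0\neq y_0\}$ over all joinings $\lambda$. This metric is complete and stronger than the weak$^*$ topology, and $\dbar$-limits of ergodic measures are ergodic \cite[Section I.9]{Shields}.

A mixing shift of finite type $Y$ has a \textbf{gap} $g\in\N$: any two words of $\lang(Y)$ can be joined in $\lang(Y)$ by a word of any prescribed length at least $g$. By induction and compactness this permits the following operation, which we call \textbf{pasting}. Let $y\in Y$, and prescribe words of $\lang(Y)$ on a family of finite intervals, any two of which are separated by at least $g$ integers. Then some point of $Y$ shows the prescribed words and agrees with $y$ at every coordinate at distance greater than $g$ from all these intervals.

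\subsection{The construction}

There are two independent choices. The first is a sequence of thresholds:
\[
\textbf{Case I: }\ \eta_k=\frac1{20k};\qquad\qquad\textbf{Case II: }\ \eta_k=\frac1{20}\qquad(k\ge1).
\]
The second is between a \textbf{minimal version} and a \textbf{proximal version}.

Put $\de_n=2^{-n}/100$. Let $X_0=\{0,1\}^\Z$, let $\mu_0$ be the uniform Bernoulli measure, let $L_0=1$, and let $Z_0$ be the word $0$. For $n\ge1$ we will define words $W_n,Z_n$ of length $L_n$, a shift space $X_n\subset X_{n-1}$ and a measure $\mu_n$ such that:
\begin{enumerate}[label=(H\arabic*)]
\item $X_n$ is a mixing shift of finite type, $Z_n\in\lang(X_n)$, and in the proximal version $0^\Z\in X_n$;
\item every point of $X_{n-1}$ is at $\dbar$-distance at most $\de_n$ from some point of $X_n$;
\item $\mu_n$ is an ergodic measure on $X_n$, and $\dbar(\mu_{n-1},\mu_n)\le\de_n$.
\end{enumerate}

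Suppose that this has been done up to $n-1$. Let $g$ be a gap for $X_{n-1}$, and put
\[
s=L_{n-1}+2g,\qquad D=D_n=10s/\de_n.
\]

\emph{A point with few $1$'s.} We choose a periodic point $a\in X_{n-1}$ in which $1$ has frequency less than $1/20$. In the proximal version $a=0^\Z$. In the minimal version we also require $a$ to contain every word of $\lang_n(X_{n-1})$. This is possible because, by (H2), $X_{n-1}$ has a point at distance less than $1/100$ from $0^\Z$. Join a very long word of weight less than $1/100$ to all words of $\lang_n(X_{n-1})$, and close the result into a periodic orbit.

\emph{A point that is far from its shifts.} Let $b^{(n)}\in X_{n-1}$ be generic for $\mu_{n-1}$. For a word $u$, let $c_n(u,m)$ be the number of positions in $[0,m)$ at which $u$ starts in $b^{(n)}$. Choose $M_n>L_{n-1}$ such that
\begin{equation}\label{eq_generic}
|c_n(u,m)-m\,\mu_{n-1}[u]|\le m/n\qquad\text{whenever }|u|\le n\text{ and }m\ge M_n.
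\end{equation}
Since $\dbar(\mu_0,\mu_{n-1})<1/100$, we have
\begin{equation}\label{eq_stats}
\mu_{n-1}\{x_0=1\}\ge0.49\qquad\text{and}\qquad\mu_{n-1}\{x_0\neq x_t\}\ge0.48\quad\text{for all }t\ge1.
\end{equation}

\emph{The words.} Choose a multiple $L=L_n$ of $4\cdot n!$ such that $L\ge\max(8D,nM_n)$, the shift $X_{n-1}$ is defined by forbidden words of length $L$, and the words
\[
W_n=b^{(n)}_{[0,L)},\qquad Z_n=a_{[0,L)}
\]
have the following properties:
\begin{enumerate}[label=(P\arabic*)]
\item for $1\le t\le D$, there are more than $L/5$ indices $i\in[0,L-t)$ with $(W_n)_i\neq(W_n)_{i+t}$;
\item among words of length at least $L/(4n)$, every subword of $W_n$ has weight at least $9/20$, and every subword of $a$ has weight at most $1/20$;
\item in the minimal version, $Z_n$ contains every word of $\lang_n(X_{n-1})$.
\end{enumerate}
All sufficiently large $L$ satisfy (P1)--(P3), by \eqref{eq_stats} and the choice of $a$. For (P2), note that the number of $1$'s in $b^{(n)}_{[0,m)}$ is $m\,\mu_{n-1}[1]+o(L)$ uniformly in $m\le L$.

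\emph{The shift space.} Put $R=R_n=60L/\de_n$ and
\[
e_n(x,p)=d_H(x_{[p,p+L_n)},W_n).
\]
Let $X_n$ consist of the points $x\in X_{n-1}$ that obey two rules:
\begin{itemize}
\item[(A$_n$)] for all $p\in\Z$ and $1\le k<n$, if $e_j(x,p)\le1/20$ for every $j\in[k,n)$, then $e_n(x,p)>\eta_k$;
\item[(B$_n$)] every interval of length $2R+1$ contains a position at which $Z_n$ starts in $x$.
\end{itemize}
Both rules are local, so $X_n$ is a shift of finite type. In the proximal version $0^\Z\in X_n$, since $e_n(0^\Z,p)\ge9/20$.

We now verify the rest of (H1)--(H3). A \textbf{grid} is a set $Q\subset\Z$, unbounded in both directions, whose consecutive elements differ by $2R$ or $2R+1$. A point $y\in X_{n-1}$ is \textbf{prepared along} $Q$ if $y_{[q-2L,q+3L)}=a_{[-2L,3L)}$ for all $q\in Q$. Any point can be prepared by pasting. The changes made for one $q$ lie in an interval of length $5L+2g\le6L$, and an interval of length $m\ge R/2$ meets at most $m/(2R)+2\le5m/R$ of these intervals. Hence
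\begin{equation}\label{eq_prepare}
\text{preparation changes at most $\de_nm/2$ letters in any interval of length $m\ge R/2$.}
\end{equation}

\begin{lemma}\label{lem_correct}
Let $y\in X_{n-1}$ be prepared along $Q$, and let $P(y)=\{p:e_n(y,p)\le1/10\}$. Distinct elements of $P(y)$ are more than $D$ apart. Given $P'\subset P(y)$, let $x\in X_{n-1}$ be obtained from $y$ by pasting $Z_{n-1}$ on $[p,p+L_{n-1})$ for every $p\in P'$. Then:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $x$ and $y$ differ in at most $\de_nm/2$ places of any interval of length $m\ge D/2$;
\item $e_n(x,p)\ge e_n(y,p)-\de_n/2$ for all $p$, and so $e_n(x,p)>1/20$ for $p\notin P(y)$;
\item $Z_n$ starts in $x$ at every $q\in Q$, and so $x$ obeys \textup{(B$_n$)};
\item if $n\ge2$, then $e_{n-1}(x,p)\ge2/5$ for $p\in P'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $p,p+t\in P(y)$ with $1\le t\le D$. Whenever $(W_n)_i\neq(W_n)_{i+t}$, the letter $y_{p+t+i}$ differs from one of these two letters. So there are at most $L/10+L/10$ such $i$, contrary to (P1). This proves the first claim, and shows that the pasting is possible.

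All changes lie in the intervals $I_p=[p-g,p+L_{n-1}+g)$, $p\in P'$, which have length $s$. An interval of length $m\ge D/2$ meets at most $m/D+2\le5m/D$ of them, and $5s/D=\de_n/2$. This proves (i), and (ii) follows by taking $m=L$.

If $q\in Q$ and $|p-q|\le2L$, then $y_{[p,p+L)}$ is a subword of $a$, so $e_n(y,p)\ge2/5$ by (P2). Hence no $I_p$ with $p\in P'$ meets $[q,q+L)$, which gives (iii). Finally, (iv) follows from (P2) at step $n-1$.
\end{proof}

For $1\le K\le n$, say that $x$ is \textbf{$(K,n)$-broken} if for every $p\in\Z$ there is $j\in[K,n]$ with $e_j(x,p)>1/20$.

\begin{lemma}\label{lem_repair}
For every $y\in X_{n-1}$ and every grid $Q$ there is $x\in X_n$ such that $\dbar(x,y)\le\de_n$ and $Z_n$ starts in $x$ at each $q\in Q$. If $n\ge2$, then $x$ can be taken $(n-1,n)$-broken.
\end{lemma}

\begin{proof}
Prepare $y$ along $Q$ to get $y'$, and apply Lemma \ref{lem_correct} with $P'=P(y')$. The bound on $\dbar$ follows from \eqref{eq_prepare} and (i), and (B$_n$) from (iii). Rule (A$_1$) is empty. For $n\ge2$, the point $x$ is $(n-1,n)$-broken by (ii) and (iv). This implies (A$_n$), because $\eta_k\le1/20$.
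\end{proof}

This proves (H2) and shows that $Z_n\in\lang(X_n)$. The next lemma completes the induction.

\begin{lemma}
The shift $X_n$ is mixing and carries a measure $\mu_n$ as in \textup{(H3)}.
\end{lemma}

\begin{proof}
Suppose that $Z_n$ starts at $q$ in two points $x,x'\in X_n$. Their splice at $q$, which equals $x$ on $(-\infty,q+L)$ and $x'$ on $[q,\infty)$, belongs to $X_n$. Indeed, membership in $X_{n-1}$ and rule (A$_n$) are checked on windows of length $L$, and each such window lies in one of the two half-lines. Rule (B$_n$) holds because an interval either contains $q$ or lies on one side of it.

Let $u,v\in\lang(X_n)$. By (B$_n$) there are $x,x'\in X_n$, both with $Z_n$ starting at $0$, such that $u$ occurs in $x_{(-\infty,0)}$ and $v$ in $x'_{[0,\infty)}$. Every large $t$ is a sum of terms equal to $2R$ or $2R+1$. So Lemma \ref{lem_repair} provides a point of $X_n$ in which $Z_n$ starts at both $0$ and $t$. Splice it with $x$ at $0$ and with $\si^{-t}x'$ at $t$. This joins $u$ to $v$ by words of all large lengths.

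Next, take $x\in X_n$ with $\dbar(b^{(n)},x)\le\de_n$. A limit of empirical measures of the pair $(b^{(n)},x)$ is a joining of $\mu_{n-1}$ with a measure on $X_n$, under which the zeroth coordinates differ with probability at most $\de_n$. As $\mu_{n-1}$ is ergodic, some ergodic component has the same properties. Let $\mu_n$ be its second marginal.
\end{proof}

Let $X_\infty=\bigcap_nX_n$, and let $X\subset\{0,1\}^{\N_0}$ be the set of restrictions of its points to $\N_0$. This is a surjective shift space, and $\lang(X)=\bigcap_n\lang(X_n)$ by compactness. We use the metric $\rho(x,y)=2^{-\min\{i:\,x_i\neq y_i\}}$ for $x\ne y$.

\begin{prop}\label{prop_minprox}
In the minimal version $X$ is minimal. In the proximal version $X$ is proximal.
\end{prop}

\begin{proof}
In the minimal version, (B$_n$) and (P3) show that every point of $X$ contains every word of $\lang_n(X)$, for all $n$. In the proximal version, let $x,y\in X$ and $n\in\N$. The point $x$ has arbitrarily long runs of $0$'s. By (B$_n$), the word $0^{L_n}$ occurs in $y$ within the coordinates of each sufficiently long run. Hence $\liminf_i\rho(\si^ix,\si^iy)=0$.
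\end{proof}

\subsection{A pseudo-orbit that cannot be traced}

By (H3), the measures $\mu_n$ converge in $\dbar$ to an ergodic measure $\mu$. It is carried by $X_\infty$, and we regard it as a measure on $X$. Note that $nM_n\le L_n<M_{n+1}$. Define $w\in\{0,1\}^{\N_0}$ by
\[
w_i=b^{(n)}_i\quad\text{for }M_n\le i<M_{n+1},\qquad w_i=0\quad\text{for }i<M_1.
\]

\begin{prop}\label{prop_w}
The sequence $w$ is generic for $\mu$. Every $z\in X$ satisfies $\dbar(z,w)>0$ in Case I, and $\dbar(z,w)\ge1/20$ in Case II.
\end{prop}

\begin{proof}
Fix a word $u$, and let $M_n\le m<M_{n+1}$ with $n\ge2$. The number of positions in $[0,m)$ at which $u$ starts in $w$ differs from
\[
c_{n-1}(u,M_n)+c_n(u,m)-c_n(u,M_n)
\]
by at most $M_{n-1}+2|u|=o(m)$. By \eqref{eq_generic} and the convergence $\mu_n[u]\to\mu[u]$, this expression is $m\,\mu[u]+o(m)$. So $w$ is generic for $\mu$.

The words $W_n$ and $w_{[0,L_n)}$ agree outside their first $M_n\le L_n/n$ letters. Therefore
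\[
\limsup_{n\to\infty}e_n(z,0)\le\dbar(z,w).
\]
Suppose that $\dbar(z,w)<1/20$. Then there is $k$ such that $e_j(z,0)\le1/20$ for all $j\ge k$. Rule (A$_n$) gives $e_n(z,0)>\eta_k$ for all $n>k$, and so $\dbar(z,w)\ge\eta_k$. This proves the claim in Case I, and is a contradiction in Case II.
\end{proof}

\begin{corollary}\label{cor_negative}
In Case I, $X$ does not have the vague specification property. In Case II, $X$ does not have the average shadowing property.
\end{corollary}

\begin{proof}
Let $x^{(i)}$ be a point of $X$ nearest to $\si^iw$, and put $\seqx=\{x^{(i)}\}_{i=0}^\infty$. The distance to $X$ is a continuous function with $\mu$-integral zero, so $\rho_B(\seqx,\underline w_\si)=0$. Since $\si$ is $2$-Lipschitz, $\seqx$ is a vague pseudo-orbit. For every $z\in X$,
\[
\rho_B(\seqz_\si,\seqx)=\rho_B(\seqz_\si,\underline w_\si)\ge\dbar(z,w).
\]
Now apply Proposition \ref{prop_w} and, in Case II, Corollary \ref{cor_inf}.
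\end{proof}

\subsection{Tracing with a small error}

We cannot simply iterate Lemma \ref{lem_repair} and pass to the limit, because each step may overwrite a long block at the origin. In Case I this can be avoided: a violation of (A$_n$) near the origin can be removed by changing a small part of the long window instead.

\begin{lemma}\label{lem_anchor}
Assume Case I. Let $K\ge1$ and $n\ge K+2$, and let $y\in X_{n-1}$ be $(K,n-1)$-broken. Then there is a $(K,n)$-broken point $x\in X_n$ that agrees with $y$ on $[-D_n/2,D_n/2]$ and satisfies, for every $m\ge1$,
\begin{equation}\label{eq_anchor}
|\{i\in[0,m):x_i\neq y_i\}|\le
\begin{cases}\de_nm,&\text{if }m\le L_n/4,\\ \de_nm+L_n/(2K),&\text{if }m>L_n/4.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
We use the notation of step $n$. Let $Q=R+2R\Z$ and $J=[L/2,L/2+L/(4K))$. Obtain $y'$ from $y$ by preparing it along $Q$ and, at the same time, pasting a subword of $a$ on $J$. Obtain $x$ from $y'$ by Lemma \ref{lem_correct} with
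\[
P'=\{p\in P(y'):|p|\ge D\}.
\]

The changes caused by $Q$ avoid $[-R/2,R/2]$, and those caused by $P'$ avoid $[-D/2,D/2]$. By \eqref{eq_prepare} and Lemma \ref{lem_correct}(i), each of these two kinds affects at most $\de_nm/2$ places of $[0,m)$, for every $m\ge1$. Since $2g\le s\le\de_nL/80<L/(4n)$, the changes caused by $J$ lie in a subinterval of $[L/4,L)$ of length at most $L/(2K)$. This proves \eqref{eq_anchor} and the agreement on $[-D/2,D/2]$.

Rule (B$_n$) holds by Lemma \ref{lem_correct}(iii). It remains to check, at each $p$, both (A$_n$) and the condition for being $(K,n)$-broken. If $p\notin P(y')$, then $e_n(x,p)>1/20$. If $p\in P'$, then $e_{n-1}(x,p)>1/20$. In either case both conditions hold at $p$.

Let $p\in P(y')$ with $|p|<D$. No letter of $[p,p+L_{n-1})$ has been changed. Indeed, this interval lies in $(-L/4,L/4)$, and all elements of $P'$ are more than $D>s$ away from $p$. Thus $e_j(x,p)=e_j(y,p)$ for all $j<n$. By assumption there is $j_0\in[K,n)$ with $e_{j_0}(x,p)>1/20$. So $x$ is $(K,n)$-broken, and the premise of (A$_n$) can hold at $p$ only if $k>j_0\ge K$.

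Finally, $J\subset[p,p+L)$ and $|J|=L/(4K)\ge L/(4n)$. By (P2), the word of $y'$ on $J$ differs from the corresponding part of $W_n$ in at least $\frac25|J|$ places. Hence $e_n(y',p)\ge1/(10K)$, and Lemma \ref{lem_correct}(ii) gives
\[
e_n(x,p)\ge\frac1{10K}-\frac{\de_n}2>\frac1{20K}>\eta_k\qquad\text{for all }k>K.
\]
So (A$_n$) holds at $p$.
\end{proof}

\begin{prop}\label{prop_close}
In Case I, for all $K\ge1$ and $y\in X_K$ there is $x\in X_\infty$ with $\dbar(x,y)\le5/K$.
\end{prop}

\begin{proof}
Lemma \ref{lem_repair} gives a $(K,K+1)$-broken point $y^{(K+1)}\in X_{K+1}$ at distance at most $\de_{K+1}$ from $y$. Applying Lemma \ref{lem_anchor} repeatedly, we get $y^{(n)}\in X_n$ for all $n\ge K+2$. Since $D_n\to\infty$, these points converge coordinatewise to some $x\in X_\infty$. As $L_n\ge2L_{n-1}$, summing \eqref{eq_anchor} gives, for every $m$,
\[
|\{i\in[0,m):x_i\neq y^{(K+1)}_i\}|\le m\sum_{n\ge K+2}\de_n+\frac1{2K}\sum_{n:\,L_n<4m}L_n\le m\,\de_{K+1}+\frac{4m}K.
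\]
Therefore $\dbar(x,y)\le2\de_{K+1}+4/K\le5/K$.
\end{proof}

\begin{prop}\label{prop_positive}
In Case I, $X$ has the average shadowing property. In both cases, $X$ has the partial shadowing property.
\end{prop}

\begin{proof}
We use Proposition \ref{prop_block}. Fix $K\ge1$, let $g$ be a gap for $X_K$, and let $M>g$. Let $\seqx$ be an $M$-block pseudo-orbit in $X$, and let $v$ be the sequence of first letters of its terms. Then $v$ is a concatenation of words from $\lang_M(X)$. For $z\in X$ and any multiple $\ell$ of $M$,
\begin{equation}\label{eq_hamming}
\rho_\ell(\seqz_\si,\seqx)\le2d_H(z_{[0,\ell)},v_{[0,\ell)})+1/M.
\end{equation}
Indeed, each mismatch contributes at most $1+\frac12+\frac14+\cdots$ to the sum of the distances, and the end of each block contributes at most $\frac12+\frac14+\cdots$.

By rewriting the last $g$ letters of each word, we see that any concatenation of words from $\lang_M(X)\subset\lang(X_K)$ is at $\dbar$-distance at most $g/M$ from a point of $X_K$. In Case I, Proposition \ref{prop_close} and \eqref{eq_hamming} then give $z\in X$ with
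\[
\rho_B(\seqz_\si,\seqx)\le10/K+(2g+1)/M.
\]
Choosing $K$ and then $M$ large proves the average shadowing property.

In either case, let $\ell$ be a multiple of $M$ and $u=v_{[0,\ell)}$. The periodic sequence $uuu\cdots$ is also a concatenation of words from $\lang_M(X)$. By (H2), for every $N>K$ it is at distance less than $\theta=g/M+\de_K$ from a point of $X_N$. Averaging over consecutive blocks of length $\ell$, we find $u'\in\lang_\ell(X_N)$ with $d_H(u,u')<\theta$. The same $u'$ works for infinitely many $N$, and so it belongs to $\lang(X)$. By \eqref{eq_hamming}, a point $z\in X$ beginning with $u'$ satisfies
\[
\rho_\ell(\seqz_\si,\seqx)\le2\de_K+(2g+1)/M.
\]
This proves the partial shadowing property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Take the two versions of Case I, and combine Propositions \ref{prop_minprox} and \ref{prop_positive} with Corollary \ref{cor_negative}. A minimal system equals its measure center, so the minimal example is mixing by Proposition \ref{prop_mixing}.
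\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Take the minimal version of Case II. The same results show that $X$ is minimal and mixing, and has the partial shadowing property but not the average shadowing property. By Theorem \ref{thmB}, $X$ is a full subsystem of a shift space with the vague specification property. The measure center of that shift space is a subsystem of $X$, and equals $X$ by minimality.
\end{proof}

\section{Applications}\label{sec_appl}

We paraphrase the three questions from the introduction and record the answers.

\begin{question}[second part of Question 10.3 in \cite{KKO}]\label{q1}
Must a compact system with the average shadowing property have the asymptotic average shadowing property?
\end{question}

\begin{question}[the cases of Question 10.1 in \cite{KKO} left open in \cite{WOC}]\label{q2}
Do the average shadowing and asymptotic average shadowing properties pass to the measure center?
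\end{question}

\begin{question}[\cite{CK}]\label{q3}
Can a system with the partial shadowing property fail to be Besicovitch complete?
\end{question}

\subsubsection*{Answer to Question \ref{q1}}

No, by Theorems \ref{thmA} and \ref{thm_CT}. By Corollary \ref{cor_center} and Theorem \ref{thmB}, the implication becomes true once the system may be enlarged by a set that is null for all invariant measures.

The failure occurs already for statistically regular pseudo-orbits. In Case I, the sequence $w$ is generic for the ergodic measure $\mu$ on $X$, and yet no $z\in X$ makes the pair $(z,w)$ generic for the diagonal self-joining of $\mu$ (Proposition \ref{prop_w}). This may be compared with the results on lifting generic points in \cite{Kamae,DW}.

\subsubsection*{Answer to Question \ref{q2}}

Neither does. The larger shift space in Theorem \ref{thmC} has the asymptotic average shadowing property, and hence the average shadowing property \cite{WOC}, while its measure center has neither. Theorem \ref{thmB} and Corollary \ref{cor_center} describe exactly what is inherited.

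\begin{corollary}
A system is conjugate to the measure center of a system with the (asymptotic) average shadowing property if and only if it has the partial shadowing property and equals its own measure center. Every such system is topologically mixing.
\end{corollary}

The last assertion is Proposition \ref{prop_mixing}.

\subsubsection*{Answer to Question \ref{q3}}

Yes. The shift spaces of Theorem \ref{thmA} are surjective and have the average and partial shadowing properties. They do not have the vague specification property, so by Theorem \ref{thm_CT} they are not Besicovitch complete.

\begin{thebibliography}{CKKK25}

\bibitem[Bla88]{Blank} M. L. Blank, Metric properties of $\vep$-trajectories of dynamical systems with stochastic behaviour, \emph{Ergodic Theory Dynam. Systems} \textbf{8} (1988), 365--378.

\bibitem[Bow71]{Bowen} R. Bowen, Periodic points and measures for Axiom A diffeomorphisms, \emph{Trans. Amer. Math. Soc.} \textbf{154} (1971), 377--397.

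\bibitem[BJK25]{BJK} D. Bulda\u{g}, B. Jacelon and D. Kwietniak, Even the vague specification property implies density of ergodic measures, arXiv:2501.17820.

\bibitem[CKKK25]{CKKK} M. E. Can, J. Konieczny, M. Kupsa and D. Kwietniak, Minimal and proximal examples of $\dbar$-stable and $\dbar$-approachable shift spaces, \emph{Ergodic Theory Dynam. Systems} \textbf{45} (2025), 396--426.

\bibitem[CK26]{CK} M. E. Can and M. Kulczycki, The interplay between partial specification, average shadowing, and Besicovitch completeness, arXiv:2604.13189.

\bibitem[CT24]{CT} M. E. Can and A. Trilles, On the weakness of the vague specification property, arXiv:2411.01556.

\bibitem[DTY15]{DTY} Y. Dong, X. Tian and X. Yuan, Ergodic properties of systems with asymptotic average shadowing property, \emph{J. Math. Anal. Appl.} \textbf{432} (2015), 53--73.

\bibitem[DW24]{DW} T. Downarowicz and B. Weiss, Lifting generic points, \emph{Ergodic Theory Dynam. Systems} \textbf{44} (2024), 2565--2580.

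\bibitem[Gu07]{Gu} R. Gu, The asymptotic average shadowing property and transitivity, \emph{Nonlinear Anal.} \textbf{67} (2007), 1680--1689.

\bibitem[Kam76]{Kamae} T. Kamae, Normal numbers and ergodic theory, in \emph{Proceedings of the Third Japan--USSR Symposium on Probability Theory}, Lecture Notes in Math. 550, Springer, 1976, 253--269.

\bibitem[KKK23]{KKK} J. Konieczny, M. Kupsa and D. Kwietniak, On $\dbar$-approachability, entropy density and $\mathscr B$-free shifts, \emph{Ergodic Theory Dynam. Systems} \textbf{43} (2023), 943--970.

\bibitem[KKO14]{KKO} M. Kulczycki, D. Kwietniak and P. Oprocha, On almost specification and average shadowing properties, \emph{Fund. Math.} \textbf{224} (2014), 241--278.

\bibitem[K{\L}O17]{KLO} D. Kwietniak, M. {\L}\k{a}cka and P. Oprocha, Generic points for dynamical systems with average shadowing, \emph{Monatsh. Math.} \textbf{183} (2017), 625--648.

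\bibitem[Shi96]{Shields} P. C. Shields, \emph{The Ergodic Theory of Discrete Sample Paths}, Graduate Studies in Mathematics 13, American Mathematical Society, 1996.

\bibitem[Wal82]{Walters} P. Walters, \emph{An Introduction to Ergodic Theory}, Graduate Texts in Mathematics 79, Springer, 1982.

\bibitem[WOC16]{WOC} X. Wu, P. Oprocha and G. Chen, On various definitions of shadowing with average error in tracing, \emph{Nonlinearity} \textbf{29} (2016), 1942--1972.

\bibitem[Yaa25]{Yaari} R. Yaari, Density of finitely supported invariant measures for automorphisms of compact abelian groups, preprint, 2025.

\end{thebibliography}
\end{document}
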